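\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ku}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dpn}{\widetilde{\mathcal{B}}}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Distinguished pre-Nichols algebras by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
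We give a short proof of Angiono's structure theorem for the distinguished
pre-Nichols algebra $\dpn(V)$ and its quantum double. These algebras have PBW
bases and are Noetherian of finite Gelfand--Kirillov dimension, and the powers of the
Cartan root vectors generate the Hopf kernel of $\dpn(V)\to\cB(V)$. We never compute
the coproduct of a root vector. A second grading of the double shows that the powers
are skew-central, and a comparison of Hilbert series shows that they generate the
common kernel of the skew-derivations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
At a root of unity $q$ of suitable odd order $N$, the De Concini--Kac quantum group
$U_q(\mathfrak g)$ has a large center. The $N$-th powers of the root vectors and of
the $K_i^{\pm1}$ generate a central subalgebra, and this is a Hopf subalgebra with
the small quantum group as quotient \cite{DK,DP}. The Hopf property is the delicate
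point, because root vectors are defined by Lusztig's automorphisms, which do not
respect the coproduct.

\subsection{}
Angiono \cite{A1,A2} extended this picture to every braided vector space $V$ of
diagonal type whose Nichols algebra $\cB(V)$ is finite-dimensional. The role of
$U_q^+(\mathfrak g)$ is played by the distinguished pre-Nichols algebra
$U^+(V)=\dpn(V)$, which comes with a projection $\pi:U^+(V)\to\cB(V)$, a bosonization
$U^{\ge0}(V)$ and a quantum double $U(V)$.

Let $\theta=\dim V$. A reduced expression of a longest element of the Weyl groupoid
enumerates the positive roots as $\beta_1,\dots,\beta_M$ and defines root vectors
$E_\beta,F_\beta\in U(V)$. Let $N_\beta$ be the order of the self-braiding of $\beta$,
and let $\cO(V)$ be the set of positive Cartan roots. Denote by $Z^+(V)$ the subalgebra
generated by the $E_\beta^{N_\beta}$, $\beta\in\cO(V)$, and by $Z(V)$ the one generated
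by the $E_\beta^{N_\beta}$, $F_\beta^{N_\beta}$, $K_\beta^{\pm N_\beta}$,
$L_\beta^{\pm N_\beta}$, $\beta\in\cO(V)$. The main results of \cite{A2} are the
following.

\begin{main}[Angiono]\leavevmode
\begin{enumerate}
\item[(i)] The monomials $E_{\beta_M}^{a_M}\cdots E_{\beta_1}^{a_1}$, with
$a_k<N_{\beta_k}$ whenever $\beta_k\notin\cO(V)$, form a basis of $U^+(V)$. The same
holds for the $F_\beta$ and $U^-(V)$.
\item[(ii)] $U^+(V)$, $U^{\ge0}(V)$ and $U(V)$ are Noetherian, of Gelfand--Kirillov
dimensions $|\cO(V)|$, $|\cO(V)|+\theta$ and $2|\cO(V)|+2\theta$.
\item[(iii)] $Z^+(V)$ is a normal braided Hopf subalgebra of $U^+(V)$. It equals the
common kernel of the skew-derivations $\partial_i^K$, the common kernel of the
$\partial_i^L$, and the algebra of left, or right, coinvariants of $\pi$.
\item[(iv)] $Z(V)$ is a Hopf subalgebra of $U(V)$, independent of the reduced
expression, and $U(V)$ is a free $Z(V)$-module.
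\end{enumerate}
\end{main}

The introduction of \cite{A2} adds that $Z(V)$ is normal and that the rank in (iv) is
finite. Both additions need a hypothesis, and Remark~\ref{rem:normal} gives the exact
conditions.

\subsection{}
In \cite{A2}, part (ii) rests on straightening relations between root vectors and on a
multi-indexed filtration. For (iii), the composite of the coproduct with a Lusztig
isomorphism is factored through tensor products in two Yetter--Drinfeld categories.
An induction with this factorization controls the coproduct of $E_\beta^{N_\beta}$, and
the correspondence between coideal subalgebras and quotients completes the proof.
Later work such as \cite{AAY,AV} takes the theorem from \cite{A2}, and we know of no
other proof in this generality. For quantum groups of semisimple Lie algebras there
are recent treatments in \cite{HK} and, through the quantum Frobenius map, in \cite{LTV}.

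We start from the same input as \cite{A2}: the triangular decomposition and the
Lusztig isomorphisms obtained in \cite{A1}. None of the tools just listed is used.
The argument has three steps.

\subsubsection{}
Reflections determine the Hilbert series of $U^+(V)$. Dividing by that of $\cB(V)$
gives the Hilbert series of $\bigcap_i\ker\partial_i^K$ and of
$\bigcap_i\ker\partial_i^L$.

\subsubsection{}
Give $E_j$, $K_j$, $L_j$ the degree $\alpha_j$ and $F_j$ the degree $0$. For this
grading, the commutation rules of $E_i^{N_i}$ become a single identity which the Lusztig
isomorphisms preserve. So every $E_\beta^{N_\beta}$ is skew-central. With the PBW
basis this gives (ii), since the three algebras are then finite modules over
(localized) quantum polynomial algebras.

\subsubsection{}
In particular $Z^+(V)$ commutes with the $F_j$, so it lies in both common kernels. It
has their Hilbert series, hence it equals both. One is a left coideal and the other a
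right coideal, which gives (iii) and (iv).

\medskip
We also prove that the root vectors lie in $U^\pm(V)$ (Proposition~\ref{prop:positive}).
In \cite{A2} this is carried over from the case of Nichols algebras. We include an
argument because the skew-derivations have larger kernels here.

\subsection{}
Several ingredients come from earlier work. Lemma~\ref{lem:rankone} is essentially due
to Heckenberger \cite[Lemmas 4.31, 6.7]{H2}, after Lusztig \cite{L}. Following degrees
of PBW generators through reflections is the method of \cite{H1} and of the proof of
\cite[Theorem 3.1]{A1}; we apply it to the Hilbert series directly.
Lemma~\ref{lem:constants} is a case of the known freeness over coinvariants
\cite[Proposition 3.6]{AAGMV}, and multiplicativity of Hilbert series in extensions is
used in \cite[Lemma 2.4]{ACS}. The linear independence in Theorem~\ref{thm:pbw} is the
usual recursion \cite[Theorem 4.5]{HY2}. Finally, \cite{A2} already passes from
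commutation with the $F_j$ to the vanishing of the skew-derivations, and from the two
common kernels to the Hopf property. The dimension count replaces everything that lies
between these two observations. The straightening relations and the explicit coproduct
formulas of \cite{A2} are not reproved.

\subsection{}
Section~\ref{sec:prelim} fixes notation and states the results we quote.
Section~\ref{sec:pbw} treats Hilbert series and proves (i). Section~\ref{sec:Z} proves
(ii)--(iv), and Section~\ref{sec:example} gives an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The field $\ku$ is algebraically closed of characteristic zero. We write $x\doteq y$
if $x\in\ku^\times y$, and $\ku[x]$ for the subalgebra generated by $x$. Also
$[x,y]=xy-yx$ and $(n)_q=1+q+\dots+q^{n-1}$. The standard basis of $\Z^\theta$ is
$\alpha_1,\dots,\alpha_\theta$, and $\cH_X=\sum_\mu\dim X_\mu\,t^\mu$ is the Hilbert
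series of an $\N_0^\theta$-graded space $X$.

A braided vector space $V$ of diagonal type has a basis $E_1,\dots,E_\theta$ with
$c(E_i\ot E_j)=q_{ij}E_j\ot E_i$. Let $\chi$ be the bicharacter of $\Z^\theta$ with
$\chi(\alpha_i,\alpha_j)=q_{ij}$, and put
$\widetilde\chi(\mu,\nu)=\chi(\mu,\nu)\chi(\nu,\mu)$ and
$\widetilde q_{ij}=q_{ij}q_{ji}$. The space with the transposed matrix is $V^t$.
Throughout, $V$ belongs to the class $\cX$ of such spaces with $\dim\cB(V)<\infty$.

\subsection{Weyl groupoids and Cartan roots}
We use the following standard facts \cite{H1,HY1,CH}. For $j\ne i$ let
\[
m_{ij}=\min\{n\ge0:(n+1)_{q_{ii}}(1-q_{ii}^n\widetilde q_{ij})=0\},
\]
and define $s_i(\alpha_i)=-\alpha_i$, $s_i(\alpha_j)=\alpha_j+m_{ij}\alpha_i$. The
bicharacter $\chi(s_i-,s_i-)$ defines $\rho_i(V)\in\cX$. It has the same $m_{ij}$ and
$s_i$ as $V$, so $\rho_i^2(V)=V$. The finite set $\Delta_+\subset\N_0^\theta$ of
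positive roots contains the $\alpha_i$. For $\beta\in\Delta_+$, the order $N_\beta$ of
$\chi(\beta,\beta)$ satisfies $1<N_\beta<\infty$, and
\begin{equation}\label{eq:HB}
\cH_{\cB(V)}=\prod_{\beta\in\Delta_+}\frac{1-t^{N_\beta\beta}}{1-t^\beta}.
\end{equation}
We write $N_i=N_{\alpha_i}$. Note that $m_{ij}<N_i$.

To a word $(i_1,\dots,i_n)$ at $V$ we attach
\[
V_k=\rho_{i_k}\cdots\rho_{i_1}(V),\qquad w_k=s_{i_1}\cdots s_{i_k},\qquad
\beta_k=w_{k-1}(\alpha_{i_k}),
\]
where $s_{i_k}$ is taken at $V_{k-1}$. The bicharacter of $V_k$ is $\chi(w_k-,w_k-)$,
and $w_k$ maps the roots of $V_k$ onto $\Delta_+\cup-\Delta_+$. A word is
\emph{reduced} if it is a shortest expression of a morphism of the Weyl groupoid.
Consecutive subwords and reversals of reduced words are reduced. Moreover:
\begin{enumerate}
\item[(W1)] A word is reduced if and only if $\beta_1,\dots,\beta_n$ are positive. They
are then distinct, and they are exactly the $\beta\in\Delta_+$ with $w_n^{-1}(\beta)<0$.
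\item[(W2)] If the word is reduced of maximal length $M$, then
$\Delta_+=\{\beta_1,\dots,\beta_M\}$. Hence $w_M^{-1}(\N_0^\theta)\subseteq-\N_0^\theta$.
\end{enumerate}

A vertex $i$ is \emph{Cartan} if $\widetilde q_{ij}=q_{ii}^{-m_{ij}}$ for all $j\neq i$.
By the definition of $m_{ij}$, this says that every $\widetilde q_{ij}$ is a power of
$q_{ii}$, that is, $\widetilde\chi(N_i\alpha_i,-)=1$. The \emph{Cartan roots} are the
$\beta_k$, for all words, such that $i_k$ is a Cartan vertex of $V_{k-1}$. So the
positive ones form the set
\[
\cO=\cO(V)=\{\beta\in\Delta_+:\widetilde\chi(N_\beta\beta,-)=1\}.
\]
Put $h_\beta=\infty$ if $\beta\in\cO$, $h_\beta=N_\beta$ otherwise, and
$h_i=h_{\alpha_i}$. Let $\Lambda=\sum_{\beta\in\cO}\Z N_\beta\beta$. Then
\begin{equation}\label{eq:Lambda}
\widetilde\chi(\Lambda,\Z^\theta)=1,\qquad \Lambda\cap\Delta_+=\emptyset.
\end{equation}
Indeed, the first equality makes $\kappa\mapsto\chi(\kappa,\kappa)$ a character of
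$\Lambda$. It is trivial on the generators, whereas $\chi(\beta,\beta)\ne1$ for every
root $\beta$.

\subsection{Quantum doubles}
The Hopf algebra $\cU(V)$ of \cite[Section 4]{H2} is generated by $E_i$, $F_i$ and
commuting group-like elements $K_i^{\pm1}$, $L_i^{\pm1}$, with
\begin{gather*}
K_i\cdot E_j=q_{ij}E_j,\quad L_i\cdot E_j=q_{ji}^{-1}E_j,\quad
K_i\cdot F_j=q_{ij}^{-1}F_j,\quad L_i\cdot F_j=q_{ji}F_j,\\
[E_i,F_j]=\delta_{ij}(K_i-L_i),\\
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot L_i+1\ot F_i.
\end{gather*}
The dot denotes conjugation. We set $K_\mu=\prod_iK_i^{\mu_i}$ and
$L_\mu=\prod_iL_i^{\mu_i}$, and we grade $\cU(V)$ by $\deg E_i=\alpha_i=-\deg F_i$,
$\deg K_i=\deg L_i=0$. The $E_i$ generate $T(V)$, whose braided coproduct
$\uD(x)=x^{(1)}\ot x^{(2)}$ satisfies
\begin{equation}\label{eq:boson}
\Delta(x)=x^{(1)}K_{\deg x^{(2)}}\ot x^{(2)}.
\end{equation}
The relations have two symmetries. The antiautomorphism $\tau$ exchanges
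$E_i\leftrightarrow F_i$ and fixes $K_i$, $L_i$. The Hopf algebra isomorphism
$\phi:\cU(V^t)\to\cU(V)^{\rm cop}$ exchanges $E_i\leftrightarrow F_i$ and
$K_i\leftrightarrow L_i$, and it commutes with $\tau$.

For fixed $i$ and $j\ne i$, put $E_{j,0}^\pm=E_j$,
\[
E_{j,n+1}^+=E_iE_{j,n}^+-(K_i\cdot E_{j,n}^+)E_i,\qquad
E_{j,n+1}^-=E_iE_{j,n}^--(L_i\cdot E_{j,n}^-)E_i,
\]
and $F_{j,n}^\pm=\phi(E_{j,n}^\pm)$. The recursions give
$\tau(E_{j,n}^\pm)\doteq F_{j,n}^\mp$.

\subsection{Distinguished pre-Nichols algebras and Lusztig isomorphisms}
A list of homogeneous defining relations of $\cB(V)$ is given in
\cite[Theorem 3.1]{A1}. Delete from it the powers of the Cartan root vectors, and add
$E_{j,m_{ij}+1}^+$ whenever $q_{ii}^{-m_{ij}}=\widetilde q_{ij}=q_{ii}$. The new list
generates an ideal $\cI$ of $T(V)$. By definition $\dpn(V)=T(V)/\cI$, and $U=U(V)$ is the
quotient of $\cU(V)$ by the ideal generated by $\cI$ and $\tau(\cI)$. In particular
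$\tau$ acts on $U$. The only relations in the new list that involve a single generator
are the $E_i^{N_i}$ with $i$ not Cartan. Thus, in $\dpn(V)$,
\begin{equation}\label{eq:height}
E_i^r\neq0\iff r<h_i.
\end{equation}
Let $U^+$, $U^-$, $U^{+0}$ be the subalgebras generated by the $E_i$, the $F_i$, the
$K_i^{\pm1}$ respectively. Let $U^0$ be generated by the $K_i^{\pm1},L_i^{\pm1}$, and let
$U^{\ge0}=U^+U^{+0}$. We omit the object of $\cX$ when the context determines it.

\begin{theorem}[{\cite[Propositions 3.3, 3.26]{A1}}]\label{thm:input}
Let $V\in\cX$.
\begin{enumerate}
\item[(i)] $U(V)$ is a quotient Hopf algebra of $\cU(V)$, and $U^+=\dpn(V)$ is a graded
braided Hopf algebra with a projection $\pi$ onto $\cB(V)$. The $K_\mu L_\nu$ form a
basis of $U^0$, and multiplication $U^+\ot U^0\ot U^-\to U$ is bijective.
\item[(ii)] There are algebra isomorphisms $T_i,T_i^-:U(\rho_i(V))\to U(V)$ with
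$T_iT_i^-=T_i^-T_i=\id$. Both send $K_\mu L_\nu$ to $K_{s_i\mu}L_{s_i\nu}$, and for
$j\ne i$
\begin{align*}
T_i(E_i)&\doteq F_iL_i^{-1},& T_i^-(E_i)&\doteq K_i^{-1}F_i,\\
T_i(F_i)&\doteq K_i^{-1}E_i,& T_i^-(F_i)&\doteq E_iL_i^{-1},\\
T_i(E_j)&\doteq E_{j,m_{ij}}^+,& T_i^-(E_j)&\doteq E_{j,m_{ij}}^-,\\
T_i(F_j)&\doteq F_{j,m_{ij}}^+,& T_i^-(F_j)&\doteq F_{j,m_{ij}}^-.\qed
\end{align*}
\end{enumerate}
\end{theorem}

The automorphism $T_i\tau T_i\tau$ fixes $U^0$ and rescales $E_j$ and $F_j$. The two
scalars are mutually inverse because $[E_j,F_j]=K_j-L_j$. Hence
\begin{equation}\label{eq:tau}
\tau T_i(x)\doteq T_i^-\tau(x)\qquad\text{for homogeneous }x.
\end{equation}

\begin{remark}\label{rem:sym}
The only properties of the family $(U(V))_{V\in\cX}$ that we use are
Theorem~\ref{thm:input}, \eqref{eq:height} and the action of $\tau$. Transport by $\phi$
preserves them, and $V^t$ has the same roots, orders $N_\beta$ and Cartan roots as $V$.
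So each result on the $E$'s yields the corresponding result on the $F$'s.
\end{remark}

For $x\in U^+$, write the components of $\uD(x)$ in $U^+\ot V$ and in $V\ot U^+$ as
$\sum_k\partial_k^K(x)\ot E_k$ and $\sum_kE_k\ot\partial_k^L(x)$. Then
\cite[Section 4.2]{H2}
\begin{gather}
\begin{aligned}
\partial_k^K(xy)&=\partial_k^K(x)(K_k\cdot y)+x\,\partial_k^K(y),\\
\partial_k^L(xy)&=\partial_k^L(x)\,y+(L_k^{-1}\cdot x)\partial_k^L(y),
\end{aligned}\label{eq:leibniz}\\
[x,F_k]=\partial_k^K(x)K_k-L_k\partial_k^L(x).\label{eq:comm}
\end{gather}
Both maps send $E_i^r$ to $\delta_{ki}(r)_{q_{ii}}E_i^{r-1}$. They descend to $\cB(V)$,
where the common kernel of either family is $\ku$; see \cite[Proposition 2.4]{MS} and
\cite[Section 5]{H2}.

\section{Hilbert series and PBW bases}\label{sec:pbw}

\subsection{}
We begin with a single reflection. Let $A_i^\pm\subseteq U^+$ be the subalgebra
generated by the $E_{j,n}^\pm$ with $j\ne i$, $n\ge0$.

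\begin{lemma}\label{lem:rankone}\leavevmode
\begin{enumerate}
\item[(i)] $\partial_i^K(A_i^+)=0=\partial_i^L(A_i^-)$, and
$\partial_k^K(A_i^-)\subseteq A_i^-$ for all $k$.
\item[(ii)] $E_{j,n}^\pm=0$ for $n>m_{ij}$, and $T_i(A_i^-)=A_i^+$.
\item[(iii)] Multiplication $A_i^\pm\ot\ku[E_i]\to U^+$ is bijective. Moreover
$A_i^+=U^+\cap T_i(U^+)$ and $A_i^-=U^+\cap T_i^-(U^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:leibniz} and induction on $n$, we have
$\partial_i^K(E_{j,n}^+)=0=\partial_i^L(E_{j,n}^-)$ and, for $n\ge1$,
\[
\partial_k^K(E_{j,n}^-)=\delta_{ki}\,c_nE_{j,n-1}^-,\qquad
c_n=q_{ij}(n)_{q_{ii}}\bigl(1-q_{ii}^{1-n}\widetilde q_{ij}^{\,-1}\bigr).
\]
Now apply \eqref{eq:leibniz} to products of generators.

(ii) Let $m=m_{ij}$ and $x_n=T_i(E_{j,n}^-)$, so that $x_m\doteq E_j$. By
\eqref{eq:comm}, $[E_{j,n}^-,F_i]=c_nE_{j,n-1}^-K_i$, with right side $0$ for $n=0$.
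Applying $T_i$ gives
\[
E_ix_n-(K_i\cdot x_n)E_i\doteq c_nx_{n-1}.
\]
As $c_1,\dots,c_m\ne0$, we get $x_{m-r}\doteq E_{j,r}^+$ for $0\le r\le m$, and then
$E_{j,m+1}^+=0$. Finally
$x_{m+1}\doteq F_iL_i^{-1}E_j-(L_i^{-1}\cdot E_j)F_iL_i^{-1}=0$.

(iii) The recursions give $E_iA_i^\pm\subseteq A_i^\pm+A_i^\pm E_i$. So
$A_i^\pm\ku[E_i]$ is a left ideal of $U^+$ containing $1$, and it equals $U^+$. Let
$x=\sum_{r<h_i}a_rE_i^r$ with $a_r\in A_i^-$. In $T_i(x)=\sum_rT_i(a_r)T_i(E_i^r)$ we have
$T_i(a_r)\in U^+$ and $0\ne T_i(E_i^r)\doteq L_i^{-r}F_i^r$. By the triangular
decomposition, $T_i(x)=0$ forces all $a_r=0$, and $T_i(x)\in U^+$ holds exactly when
$x=a_0$. For $A_i^+$, use $T_i^-$ in the same way.
\end{proof}

\begin{proposition}\label{prop:hilbert}
$\displaystyle\cH_{U^+}=\prod_{\beta\in\Delta_+}\ \sum_{0\le r<h_\beta}t^{r\beta}$.
\end{proposition}

\begin{proof}
A series in $\Z[[t_1,\dots,t_\theta]]$ with constant term $1$ is uniquely a product
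$\prod_{\mu\ne0}(1-t^\mu)^{e(\mu)}$ with $e(\mu)\in\Z$. The exponents are found by
induction on the total degree. This also shows that if the series is supported on a
submonoid of $\N_0^\theta$, then so is $e$. Let $e_V$ be the exponents of
$\cH_{U^+(V)}$, extended by zero to $\Z^\theta$.

By Lemma~\ref{lem:rankone}, $\cH_{U^+}=\cH_{A_i^\pm}\,\cH_{\ku[E_i]}$, and $s_i$
exchanges the series of $A_i^+(V)$ and $A_i^-(\rho_i(V))$. These two series are
therefore supported on the $s_i$-stable monoid $\N_0^\theta\cap s_i(\N_0^\theta)$, which
meets $\Z\alpha_i$ only in $0$. Hence
\begin{equation}\label{eq:exponents}
e_V(\mu)=e_{\rho_i(V)}(s_i\mu)\qquad\text{for }\mu\notin\Z\alpha_i,
\end{equation}
and the factors of $\cH_{U^+}$ with $\mu\in\Z\alpha_i$ multiply to
$\sum_{r<h_i}t^{r\alpha_i}$.

Apply \eqref{eq:exponents} along a reduced word of maximal length. If
$\mu\in\N_0^\theta$ lies on none of the distinct lines $\Z\beta_k$, then
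$e_V(\mu)=e_{V_M}(w_M^{-1}\mu)=0$ by (W2). On the line $\Z\beta_k$ we get
$e_V(r\beta_k)=e_{V_{k-1}}(r\alpha_{i_k})$, so the factors on this line multiply to
$\sum_{r<h_{\beta_k}}t^{r\beta_k}$.
\end{proof}

\subsection{}
Consider the graded subalgebras $\cK^K=\bigcap_k\ker\partial_k^K$ and
$\cK^L=\bigcap_k\ker\partial_k^L$ of $U^+$. Choose homogeneous elements $b_s\in U^+$,
one of them equal to $1$, whose images form a basis of $\cB(V)$.

\begin{lemma}\label{lem:constants}\leavevmode
\begin{enumerate}
\item[(i)] $\uD(\cK^K)\subseteq U^+\ot\cK^K$ and $\uD(\cK^L)\subseteq\cK^L\ot U^+$.
\item[(ii)] $\cK^K=(U^+)^{\operatorname{co}\pi}$ and
$\cK^L={}^{\operatorname{co}\pi}U^+$.
\item[(iii)] The $b_s$ form a basis of $U^+$ as a left $\cK^K$-module and as a right
$\cK^L$-module. Consequently
\begin{equation}\label{eq:HK}
\cH_{\cK^K}=\cH_{\cK^L}=\prod_{\beta\in\cO}\frac1{1-t^{N_\beta\beta}}.
\end{equation}
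\end{enumerate}
\end{lemma}

\begin{proof}
We treat $\cK^K$; for $\cK^L$, exchange left and right. Coassociativity gives
\[
\uD\,\partial_k^K=(\id\ot\partial_k^K)\uD,\qquad
(\partial_k^K\ot\id)\uD=(\id\ot\partial_k^L)\uD.
\]
The first identity proves (i). Put $\delta=(\id\ot\pi)\uD$. Since $\pi(\cK^K)=\ku$,
part (i) gives $\delta(z)=z\ot1$ for $z\in\cK^K$. Conversely, $\delta(z)=z\ot1$ forces
$\partial_k^K(z)=0$ for all $k$. This is (ii).

For $x\ne0$, call \emph{leading term} of $x$ the nonzero component of $\delta(x)$ in
$U^+\ot\cB^n(V)$ with $n$ maximal. By the second identity it lies in
$\cK^K\ot\cB^n(V)$. For $0\ne z\in\cK^K$ we have $\delta(zb_s)=(z\ot1)\delta(b_s)$, so
$zb_s$ has leading term $z\ot\pi(b_s)$. Hence the $b_s$ are independent over $\cK^K$,
and they span by induction on $n$. Thus $\cH_{U^+}=\cH_{\cK^K}\cH_{\cB(V)}$, and
\eqref{eq:HK} follows from Proposition~\ref{prop:hilbert} and \eqref{eq:HB}.
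\end{proof}

\subsection{}
For a reduced word $(i_1,\dots,i_n)$ at $V$, put
$T_{[k]}=T_{i_1}\cdots T_{i_k}:U(V_k)\to U(V)$. Its \emph{root vectors} are
$E_{\beta_k}=T_{[k-1]}(E_{i_k})$ and $F_{\beta_k}=T_{[k-1]}(F_{i_k})$, of degrees
$\beta_k$ and $-\beta_k$.

\begin{proposition}\label{prop:positive}
For every reduced word, $E_{\beta_k}\in U^+$ and $F_{\beta_k}\in U^-$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:sym} it suffices to treat the $E_{\beta_k}$. We call
\emph{$\nu$-component} the projection to the summand indexed by $\nu$ in
$U=\bigoplus_\nu L_\nu U^{\ge0}U^-$. The two terms on the right of \eqref{eq:comm} are
the $0$-component and the $\alpha_k$-component of $[x,F_k]$.

Lemma~\ref{lem:rankone} gives $T_p^-(U^+)\subseteq U^+\ku[K_p^{-1}F_p]$ for each vertex
$p$. By \eqref{eq:tau}, $T_p(U^-)\subseteq\ku[K_p^{-1}E_p]U^-$. Iterating,
\begin{equation}\label{eq:span}
T_{[r]}(U^-)\subseteq
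\ku[K_{\beta_r}^{-1}E_{\beta_r}]\cdots\ku[K_{\beta_1}^{-1}E_{\beta_1}]\,U^-.
\end{equation}

The claim is clear for words of length $1$. Assume it for reduced words of length at
most $n$ at all objects of $\cX$, and let $(i,i_1,\dots,i_n)$ be reduced at $\rho_i(V)$.
We use the notation attached to the word $(i_1,\dots,i_n)$ at $V$, and put
$y=E_{\beta_n}\in U^+$ and $A=A_i^-$. We must show that $T_i(y)\in U^+$, that is,
$y\in A$. For $0\le r<n$, the inductive hypothesis gives:
\begin{enumerate}
\item[(a)] $T_{[r]}(U^-)\subseteq AU^{+0}U^-$;
\item[(b)] $T_{[r]}^{-1}(U^+)\subseteq U^{\ge0}U^-$;
\item[(c)] $T_{[r]}^{-1}(F_k)\in U^-$ if $w_r^{-1}(\alpha_k)>0$.
\end{enumerate}
Indeed, $E_{\beta_1},\dots,E_{\beta_r}\in U^+\cap T_i^-(U^+)=A$, so (a) follows from
\eqref{eq:span}. For (b), apply $\tau$ to \eqref{eq:span} for the word
$(i_r,\dots,i_1)$. For (c), apply $\tau$ to the claim for the reduced word
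$(i_r,\dots,i_1,k)$. We now show that
\begin{equation}\label{eq:derivs}
\partial_k^K(y)\in A\ \text{ for all }k,\qquad \partial_i^L(y)=0.
\end{equation}

Suppose that $w_{n-1}^{-1}(\alpha_k)>0$, and let $T=T_{[n-1]}$. Applying $\tau$ to
\eqref{eq:comm} gives $[E_j,U^-]\subseteq K_jU^-+L_jU^-$ for all $j$. So by (c) and (a),
\[
[y,F_k]=T\bigl([E_{i_n},T^{-1}(F_k)]\bigr)\in AU^{+0}U^-+L_{\beta_n}AU^{+0}U^-.
\]
The $0$-component shows that $\partial_k^K(y)\in A$. If $\alpha_k\ne\beta_n$, the
$\alpha_k$-component shows that $\partial_k^L(y)=0$. This applies to $k=i$: all
$s_i(\beta_r)$ are positive by (W1), so $\alpha_i\notin\{\beta_1,\dots,\beta_n\}$.

Otherwise $\alpha_k=\beta_r$ for some $r<n$. Let $T=T_{[r-1]}$ and $p=i_r$. By (c) and
a comparison of degrees, $T^{-1}(F_k)\doteq F_p$. By induction
$y'=T^{-1}(y)\in U^+\cap T_p(U^+)=A_p^+$, so $\partial_p^K(y')=0$. Applying $T^{-1}$ to
\eqref{eq:comm} gives
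\[
T^{-1}(\partial_k^Ky)K_p-L_pT^{-1}(\partial_k^Ly)\doteq[y',F_p]=-L_p\partial_p^L(y').
\]
By (b), the $0$-components give $\partial_k^K(y)=0$. This proves \eqref{eq:derivs}.

Write $y=\sum_{r=0}^da_rE_i^r$ with $a_r\in A$ homogeneous and $a_dE_i^d\neq0$, and
suppose that $d>0$. We compare coefficients of powers of $E_i$ in \eqref{eq:derivs},
using \eqref{eq:leibniz} and Lemma~\ref{lem:rankone}. The coefficient of $E_i^{d-1}$ in
$\partial_i^L(y)$ gives $(d)_{q_{ii}}=0$, so $E_i^d\in\cK^K$. The coefficient of $E_i^d$
in $\partial_k^K(y)$ gives $\partial_k^K(a_d)=0$ for all $k$. Thus $a_dE_i^d$ is a nonzero
element of $\cK^K$ of degree $\beta_n$. By \eqref{eq:HK}, $\beta_n\in\Lambda$, which
contradicts \eqref{eq:Lambda}. Hence $y=a_0\in A$.
\end{proof}

From now on we fix a reduced word of maximal length, and write
$\mathbf E^{\mathbf a}=E_{\beta_M}^{a_M}\cdots E_{\beta_1}^{a_1}$ and
$\mathbf F^{\mathbf a}=F_{\beta_M}^{a_M}\cdots F_{\beta_1}^{a_1}$.

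\begin{theorem}\label{thm:pbw}
The $\mathbf E^{\mathbf a}$ with $0\le a_k<h_{\beta_k}$ form a basis of $U^+$, and the
corresponding $\mathbf F^{\mathbf a}$ form a basis of $U^-$.
\end{theorem}

\begin{proof}
We show by induction on $n$ that such monomials are linearly independent for every
reduced word $(i_1,\dots,i_n)$. Those with $a_1=0$ are the images under $T_{i_1}$ of
the monomials of $(i_2,\dots,i_n)$, so they are independent. By
Proposition~\ref{prop:positive} they lie in $U^+\cap T_{i_1}(U^+)=A_{i_1}^+$, and
Lemma~\ref{lem:rankone}(iii) completes the step. For $n=M$ the monomials span, by
Proposition~\ref{prop:hilbert}. For $U^-$, use Remark~\ref{rem:sym}.
\end{proof}

\section{Powers of Cartan root vectors}\label{sec:Z}

Write $Z^+=Z^+(V)$. Let $Z^-$ be generated by the $F_\beta^{N_\beta}$, $\beta\in\cO$, and
let $\Gamma=\{K_\mu L_\nu:\mu,\nu\in\Lambda\}$. So $Z(V)$ is generated by $Z^+$,
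$\Gamma$ and $Z^-$.

\subsection{The algebra $Z(V)$}
The defining relations of $U$ are homogeneous for a second $\Z^\theta$-grading,
\[
|E_j|=|K_j|=|L_j|=\alpha_j,\qquad |F_j|=0.
\]
By Theorem~\ref{thm:input}(ii), $|T_i(u)|=s_i|u|$ holds on generators, hence on all
$|\cdot|$-homogeneous $u$.

\begin{proposition}\label{prop:central}
Let $\beta\in\cO$, and let $u\in U$ be homogeneous for both gradings. Then
\[
E_\beta^{N_\beta}u=\chi(N_\beta\beta,|u|)\,uE_\beta^{N_\beta},\qquad
F_\beta^{N_\beta}u=\chi(|u|-\deg u,N_\beta\beta)\,uF_\beta^{N_\beta}.
\]
\end{proposition}

\begin{proof}
The second identity follows from the first by Remark~\ref{rem:sym}. Since $T_{[k]}$
transforms both $|\cdot|$ and the bicharacter by $w_k$, we may assume that
$\beta=\alpha_i$ with $i$ a Cartan vertex. Put $N=N_i$. It suffices to take for $u$ a
generator. For $K_j$ and $L_j$ the identity holds because $\widetilde q_{ij}^{\,N}=1$.
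For $F_j$ it follows from \eqref{eq:comm} and $(N)_{q_{ii}}=0$, and for $E_i$ it is
clear. Let $j\ne i$, and let $X$, $Y$ be left and right multiplication by $E_i$. As
$N>m_{ij}$, Lemma~\ref{lem:rankone}(ii) gives
\[
0=E_{j,N}^+=\prod_{r=0}^{N-1}(X-q_{ii}^rq_{ij}Y)(E_j)=E_i^NE_j-q_{ij}^NE_jE_i^N.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:free}\leavevmode
\begin{enumerate}
\item[(i)] $Z^+$ and $Z^-$ are quantum polynomial algebras on their $|\cO|$ generators,
and multiplication $Z^+\ot\ku\Gamma\ot Z^-\to Z(V)$ is bijective.
\item[(ii)] $U$ is a free left and right $Z(V)$-module. A basis consists of the
$\mathbf E^{\mathbf a}K_\mu L_\nu\mathbf F^{\mathbf b}$ with $a_k,b_k<N_{\beta_k}$, where
$\mu,\nu$ run through representatives of $\Z^\theta/\Lambda$.
\item[(iii)] $U^+$, $U^{\ge0}$ and $U$ are Noetherian, of Gelfand--Kirillov dimensions
$|\cO|$, $|\cO|+\theta$ and $2|\cO|+2\theta$.
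\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:pbw}, the $\mathbf E^{\mathbf a}K_\mu L_\nu\mathbf F^{\mathbf b}$
with $a_k,b_k<h_{\beta_k}$ form a basis of $U$. By Proposition~\ref{prop:central}, the
generators of $Z(V)$ commute up to nonzero scalars with every factor of these monomials.
Dividing $a_k$ and $b_k$ by $N_{\beta_k}$ with remainder, and reducing $\mu,\nu$ modulo
$\Lambda$, gives (i) and (ii).

In the same way, $U^+$, $U^{\ge0}$ and $U$ are finitely generated left and right modules
over $Z^+$, $Z^+U^{+0}$ and $Z^+U^0Z^-$. These subalgebras are quantum polynomial
algebras in $|\cO|$, $|\cO|+\theta$ and $2|\cO|+2\theta$ variables, with the $K_i$ and
$L_i$ inverted. They are Noetherian, and their Gelfand--Kirillov dimension is the number
of variables. Both properties pass to module-finite extensions; for the second, see
\cite[Proposition 5.5]{KL}.
\end{proof}

\subsection{The coproduct of $Z(V)$}

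\begin{theorem}\label{thm:Zplus}
$Z^+=\cK^K=\cK^L=(U^+)^{\operatorname{co}\pi}={}^{\operatorname{co}\pi}U^+$. This is a
normal braided Hopf subalgebra of $U^+$, and its augmentation ideal generates $\ker\pi$.
\end{theorem}

\begin{proof}
Since $|F_k|=0$, Proposition~\ref{prop:central} says that $Z^+$ commutes with every
$F_k$. By \eqref{eq:comm} and the triangular decomposition,
$Z^+\subseteq\cK^K\cap\cK^L$. By Theorem~\ref{thm:free}(i), the Hilbert series of $Z^+$
is \eqref{eq:HK}. Hence $Z^+=\cK^K=\cK^L$.

Now Lemma~\ref{lem:constants}(i) gives
\[
\uD(Z^+)\subseteq(U^+\ot Z^+)\cap(Z^+\ot U^+)=Z^+\ot Z^+.
\]
Being graded and connected, $Z^+$ is stable under the antipode. Parts (ii) and (iii) of
the same lemma identify the coinvariants and $\ker\pi$. Finally, for $z\in Z^+$ of degree
$\kappa$, Proposition~\ref{prop:central} and \eqref{eq:Lambda} give
$zE_j=\chi(\kappa,\alpha_j)E_jz$ and $E_jz=\chi(\alpha_j,\kappa)zE_j$. So both braided
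adjoint actions of $E_j$ annihilate $Z^+$, and $Z^+$ is normal.
\end{proof}

\begin{theorem}\label{thm:Z}
$Z(V)$ is a Hopf subalgebra of $U(V)$ that does not depend on the reduced word.
\end{theorem}

\begin{proof}
The degrees of $Z^+$ lie in $\Lambda$. So Theorem~\ref{thm:Zplus} and \eqref{eq:boson}
give $\Delta(Z^+)\subseteq Z^+\ku\Gamma\ot Z^+$, and Remark~\ref{rem:sym} gives
$\Delta(Z^-)\subseteq Z^-\ot Z^-\ku\Gamma$. Thus $Z(V)$ is a subbialgebra of the pointed
Hopf algebra $U$. Its group-like elements form the group $\Gamma$, so it is a Hopf
subalgebra \cite[Lemma 5.2.10]{Mo}. Neither $\Gamma$ nor $Z^+=\cK^K$ depends on the word,
and by symmetry neither does $Z^-$.
\end{proof}

Theorems \ref{thm:pbw}, \ref{thm:free}, \ref{thm:Zplus} and \ref{thm:Z} together prove
the Main Theorem.

\begin{remark}\label{rem:normal}
By Theorem~\ref{thm:free}(ii), $U(V)$ has finite rank over $Z(V)$ if and only if
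$\Lambda$ has rank $\theta$. The failure of this in super type $A$ is noted in \cite{AAY}.

If $\chi(\Lambda,\Z^\theta)=1$, then $Z(V)$ is central, by Proposition~\ref{prop:central}
and \eqref{eq:Lambda}. Otherwise it is not normal. Indeed, if $\kappa\in\Lambda$ and
$\chi(\kappa,\alpha_j)\ne1$, then
$(\operatorname{ad}E_j)(K_\kappa)=(1-\chi(\kappa,\alpha_j))E_jK_\kappa\notin Z(V)$.
\end{remark}

\section{An example}\label{sec:example}

Let $\theta=2$, let $q$ have order $N\ge3$, and take $q_{11}=q$,
$\widetilde q_{12}=q^{-1}$, $q_{22}=-1$. This braiding is of super type $A$, with
positive roots $\alpha_1$, $\alpha_1+\alpha_2$, $\alpha_2$. For the last two,
$N_\beta=2$ and $\widetilde\chi(2\beta,\alpha_1)=q^{\pm2}\ne1$. Hence $\cO=\{\alpha_1\}$
and $\Lambda=\Z N\alpha_1$. The Hopf kernel of $\pi$ is $\ku[E_1^N]$, and $U(V)$ is
Noetherian of Gelfand--Kirillov dimension $6$. The rank of $U(V)$ over $Z(V)$ is
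infinite, and $Z(V)$ is normal exactly when $q_{12}^N=1$. Since $q_{12}\in\ku^\times$ is
arbitrary, both conditions of Remark~\ref{rem:normal} can fail.

\end{document}
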